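\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\go}{\Rightarrow}

\begin{document}

\title{On the Finiteness Conjecture of Da Silva and Karu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Da Silva and Karu studied an algorithm that rearranges a weak factorization of a toric birational map into a strong one, and conjectured that it always terminates. We prove their conjecture for $3$-dimensional fans, the setting in which it was posed, in its global, local and valuative forms. We also show that the algorithm has an infinite loop in every dimension $n\geq 6$.
\end{abstract}

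\maketitle

\section{Introduction}

A strong factorization of a birational map writes it as a number of smooth blowups followed by a number of smooth blowdowns. For toric varieties, the existence of such a factorization is a question about fans, raised by Oda \cite{Oda}.

\begin{conjecture}[Oda]\label{conj-oda}
Any two nonsingular fans with the same support have a common refinement that is obtained from each of them by smooth star subdivisions.
\end{conjecture}

If star subdivisions and their inverses, the star assemblies, may come in any order, then the two fans can always be connected. This is the weak factorization theorem of W{\l}odarczyk and Morelli \cite{Wl, Mo, AMR}. Adiprasito and Pak \cite{AP} proved the version of Conjecture~\ref{conj-oda} in which the subdivisions need not be smooth. Tschinkel and Zhang \cite{TZ} recently proved the conjecture itself in dimension $3$.

The most direct way to get a strong factorization is to start from a weak one and keep moving assemblies past subdivisions. Da Silva and Karu \cite{DK} considered two rules for this exchange, called algorithms $A$ and $B$. An exchange can make the factorization longer, so it is not clear that the process ends. They found an infinite loop for algorithm $B$ and conjectured that algorithm $A$ has none. The conjecture comes in three forms: for fans, for single cones, and along a valuation \cite[Conjectures 1.2, 2.1, 4.1]{DK}. Their main result \cite[Theorem 3.4]{DK} proves the second form for the initial sequences $E_{ij}^{-m}E_{ik}^{n}$, in the notation recalled in Section~\ref{sec-local}. The constructions in \cite{AP} and \cite{TZ} use other procedures and do not decide whether algorithm $A$ terminates.

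We remove all restrictions on the initial sequence.

\begin{theorem}\label{thm-main}
In dimension $3$, the global and the local algorithm $A$ are finite on every initial sequence, for every order of the exchanges and for all choices that arise. In particular, algorithm $A$ is finite along every valuation.
\end{theorem}

Thus every toric weak factorization of threefolds can be turned into a strong one by repeating one local exchange. Together with weak factorization, this gives a new proof of the theorem of Tschinkel and Zhang for fans of pure dimension $3$.

The algorithm makes sense in any dimension, but Theorem~\ref{thm-main} does not extend to all of them.

\begin{theorem}\label{thm-six}
In every dimension $n\geq 6$ there is a sequence of five star assemblies followed by five star subdivisions on which algorithm $A$ never terminates.
\end{theorem}

We have not been able to decide dimensions $4$ and $5$.

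The proof of Theorem~\ref{thm-main} has three parts. We attach to each local subdivision a mark, which records the last subdivision that was moved past it. Two adjacent marked subdivisions either match or form a defect, and we first show that the number of defects never increases. Next we show that the algorithm is finite when there are no defects. Finally, we follow the leftmost defect in a minimal counterexample and construct a nonnegative integer that never increases but has to drop infinitely often.

{\bf Earlier methods.} The local algorithm, and the reduction of global finiteness to local finiteness, are taken from \cite{DK}. The local algorithm is a form of subword reversing \cite{De}, where the reordering in Lemma~\ref{lem-order} is standard. In Lemma~\ref{lem-cross} we control subdivisions by bounding the coordinates of a fixed vector. This idea goes back to the work of Christensen and Karu on local factorization \cite{Ch, Ka}, and it is also central in \cite{TZ}. The example in Theorem~\ref{thm-six} was suggested by two-sided Rauzy induction for interval exchanges (see \cite{DP}), although its verification does not use that theory.

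\section{The local algorithm}\label{sec-local}

\subsection{The global algorithm}

All fans are finite nonsingular fans in $\RR^n$ whose maximal cones have dimension $n$. A star subdivision is always taken at a $2$-dimensional cone $\langle v_i,v_j\rangle$, with new ray generated by $v_i+v_j$. Any weak factorization can be brought to this form \cite[Section 2.1]{DK}.

A \emph{global sequence} is a finite list of fans in which, of any two neighbors, one is a star subdivision of the other. A \emph{valley} is a fan $\Delta$ in the list whose left and right neighbors are both star subdivisions of $\Delta$, say at $\tau$ and $\tau'$. Algorithm $A$ replaces a valley as follows.
\begin{itemize}
\item If $\tau=\tau'$, delete $\Delta$ and identify its two neighbors.
\item Suppose $\tau=\langle v_i,v_j\rangle$ and $\tau'=\langle v_i,v_k\rangle$ are two faces of a $3$-dimensional cone of $\Delta$. Subdivide the left neighbor at $\tau'$ and then at $\langle v_i+v_j,v_k\rangle$. Subdivide the right neighbor at $\tau$ and then at $\langle v_i+v_k,v_j\rangle$. The two results agree, and the three new fans take the place of $\Delta$.
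\item In all other cases the two subdivisions commute, and $\Delta$ is replaced by the fan obtained by performing both.
\end{itemize}
A sequence without valleys is a strong factorization.

\subsection{Localization}

In the local algorithm, a \emph{cone} is $\sigma=\langle v_1,\ldots,v_n\rangle$ for a basis $v_1,\ldots,v_n$ of $\ZZ^n$. Its \emph{coordinates} are the linear forms $x_1,\ldots,x_n$ of the dual basis. The \emph{step} $E_{ij}$ has $\sigma$ as its \emph{source}. Its \emph{target} is the cone obtained by replacing $v_j$ with $v_i+v_j$, or equivalently by replacing $x_i$ with $x_i-x_j$. In this way a numbering of the generators is carried along a step. We call $\{i,j\}$ the \emph{pair} of the step and $x_i-x_j$ its \emph{wall}. The wall takes both signs on the source.

A \emph{local sequence} is a finite list of cones in which neighbors are joined by steps. We write $E$ for a step that points to the right, from source to target, and $E^{-1}$ for one that points to the left. A \emph{word} is a sequence in which all steps point to the right. The inner members of the list are the \emph{junctions}. A junction is a \emph{valley} if it is the source of both adjacent steps, a \emph{peak} if it is the target of both, and a \emph{slope} otherwise. The two steps at a junction are always written in one numbering of the generators of that cone.

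The local algorithm replaces a valley $L^{-1}R$ with $R'(L')^{-1}$, where the words $L'$ and $R'$ are given in Table~\ref{table-rules}. At a valley $E_{ij}^{-1}E_{ik}$, either (6a) or (6b) may be used. The words $LR'$ and $RL'$ end at the same cone. They induce the same numbering on it, except in rule (6b). There the generators
\[ v_i+v_k,\qquad v_i+v_j,\qquad v_i+v_j+v_k \]
are numbered $i,j,k$ along $LR'$, and $k,i,j$ along $RL'$. In \cite{DK} this is recorded by a permutation matrix.

\begin{table}[ht]
\[
\begin{array}{c|cc|cc}
\text{rule} & L & R & L' & R'\\ \hline
(0) & E_{ij} & E_{kl} & E_{ij} & E_{kl}\\
(2) & E_{ij} & E_{ij} & \text{empty} & \text{empty}\\
(3) & E_{ji} & E_{ki} & E_{ji} & E_{ki}\\
(4) & E_{ji} & E_{ik} & E_{ji}E_{jk} & E_{ik}\\
(5) & E_{ij} & E_{ki} & E_{ij} & E_{ki}E_{kj}\\
\text{(6a)} & E_{ij} & E_{ik} & E_{ij} & E_{ik}\\
\text{(6b)} & E_{ij} & E_{ik} & E_{ji}E_{kj} & E_{ki}E_{jk}
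\end{array}
\]
\caption{The local rules. Distinct letters denote distinct indices, so rule (0) occurs only when $n\geq4$.}
\label{table-rules}
\end{table}

No rule applies at a valley $E_{ij}^{-1}E_{ji}$. Rule (1) of \cite{DK} halts the algorithm there. We instead leave such a valley in place and let the algorithm continue elsewhere, which only makes finiteness a stronger statement.

A \emph{descendant} of a local or global sequence $X$ is a sequence $X'$ obtained from it by finitely many replacements, possibly none; we write $X\go X'$. We call $X$ \emph{infinite} if some infinite chain of replacements starts from $X$, and \emph{finite} otherwise.

\begin{lemma}\label{lem-order}
Let $X$ be a local sequence.
\begin{enumerate}
\item[(a)] Suppose $X$ is infinite, and fix a valley at which some rule applies. Then some replacement at this valley gives an infinite sequence.
\item[(b)] Suppose $X=YZ$ is infinite, while $Y$ and $Z$ are finite. Then there are descendants $Y\go Y'S^{-1}$ and $Z\go TZ'$ such that $S^{-1}T$ is infinite. Here $S^{-1}$ is the longest final segment pointing to the left, and $T$ is the longest initial segment pointing to the right.
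\item[(c)] If only finitely many cones occur in the descendants of $X$, then $X$ is finite.
\end{enumerate}
Parts (a) and (c) also hold for global sequences, with fans in place of cones.
\end{lemma}

\begin{proof}
(a) The two steps of the valley take part in no replacement until this valley itself is replaced. If an infinite chain replaces it at some point, that replacement can be done first. If the chain never replaces it, we can replace it in any way and then follow the chain.

(b) Make replacements inside $Y$ and inside $Z$ for as long as possible, using (a) to keep the whole sequence infinite. This process ends because $Y$ and $Z$ are finite. Write the results as $Y'S^{-1}$ and $TZ'$. No rule applies inside $Y'$, and its last step, if there is one, points to the right. Hence no step of $Y'$ takes part in any later replacement. The same holds for $Z'$, so $S^{-1}T$ is infinite.

(c) Assign to each occurring cone the number $4^d$, where $d$ is the number of occurring cones strictly contained in it. A replacement removes a cone from the list and inserts at most three strictly smaller ones. The sum of the assigned numbers over the list therefore decreases. For fans, use refinement in place of inclusion.
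\end{proof}

A \emph{local subsequence} of a global sequence is obtained by choosing a maximal cone in each fan, so that neighboring cones are nested, and then deleting immediate repetitions. Every maximal cone of every fan in the list belongs to some local subsequence. The ``if'' part of the next statement is the content of \cite[Proposition 2.2]{DK}.

\begin{proposition}\label{prop-local-global}
A global sequence is finite if and only if all its local subsequences are finite.
\end{proposition}

\begin{proof}
Let $X'$ be obtained from $X$ by replacing a valley $\Delta$ with centers $\tau,\tau'$. Restrict this replacement to a maximal cone $\sigma\in\Delta$. If $\tau$ and $\tau'$ are not both faces of $\sigma$, then the local subsequences through $\sigma$ are unchanged. If both are faces of $\sigma$, then the maximal cones of the common refinement inside $\sigma$ give exactly the replacements of Table~\ref{table-rules}. In particular, every local subsequence of $X'$ is a descendant of a local subsequence of $X$.

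Suppose all local subsequences of $X$ are finite. There are finitely many of them, and by K\"onig's lemma each has finitely many descendants. Thus only finitely many maximal cones, and hence only finitely many fans, occur in the descendants of $X$. Lemma~\ref{lem-order}(c) shows that $X$ is finite.

Conversely, suppose $X$ has an infinite local subsequence, and choose in it a valley $L^{-1}R$ at which a rule applies. There is a valley of $X$ between the assembly that gives $L^{-1}$ and the subdivision that gives $R$. Replacing it either leaves the local subsequence unchanged, or realizes every rule that applies to $L^{-1}R$. By Lemma~\ref{lem-order}(a), the new global sequence again has an infinite local subsequence. This can be repeated forever.
\end{proof}

\section{Finiteness results}

In this section $n=3$ and $\{i,j,k\}=\{1,2,3\}$. All sequences are local.

If infinite sequences exist, a shortest one ends with a step $R$ pointing to the right. Lemma~\ref{lem-order}(b) then gives an infinite sequence $S^{-1}R$, all of whose cones lie in the source of $R$. It therefore suffices to treat sequences whose cones lie in one fixed cone $\sigma_0$, and from now on we consider only these. Fix a linear form $h$ that is positive on $\sigma_0\setminus\{0\}$.

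\subsection{Marks and defects}

A \emph{marked step} $E_{ij|m}$ is a step $E_{ij}$ together with an index $m\in\{i,j,k\}$, subject to the following condition on the generators of its source:
\begin{equation}\label{eq-height}
 m=k \qquad\text{or}\qquad h(v_m)<h(v_k). \tag{$*$}
\end{equation}
Any step can be marked by taking $m=k$. The \emph{flag} of $E_{ij|m}$ is the symbol $(ij|m)=(ji|m)$, which records the pair and the mark.

When one of the rules (3)--(6) is applied, we mark the steps of $L'$ with the first index of $R$, and the steps of $R'$ with the first index of $L$. The old marks are forgotten. Table~\ref{table-marks} shows the result.

\begin{table}[ht]
\[
\begin{array}{c|cc|cc}
\text{rule} & L & R & L' & R'\\ \hline
(3) & E_{ji} & E_{ki} & E_{ji|k} & E_{ki|j}\\
(4) & E_{ji} & E_{ik} & E_{ji|i}E_{jk|i} & E_{ik|j}\\
(5) & E_{ij} & E_{ki} & E_{ij|k} & E_{ki|i}E_{kj|i}\\
\text{(6a)} & E_{ij} & E_{ik} & E_{ij|i} & E_{ik|i}\\
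\text{(6b)} & E_{ij} & E_{ik} & E_{ji|i}E_{kj|i} & E_{ki|i}E_{jk|i}
\end{array}
\]
\caption{Marks on the new steps.}
\label{table-marks}
\end{table}

The new steps satisfy \eqref{eq-height}. Indeed, a step of $L'$ has its mark in its own pair only if it is the first step of $L'$ and $R=E_{ik}$. The condition then reads $h(v_i)<h(v_i+v_k)$, which holds. The case of $R'$ is symmetric.

We define the \emph{successors} of a marked step to be the following flags:
\[
\begin{array}{c|c}
\text{step} & \text{successors}\\ \hline
E_{ij|k} & (ij|k),\ (ik|k)\\
E_{ij|i} & (ij|i),\ (ij|k)\\
E_{ij|j} & (ik|j)
\end{array}
\]
A junction of a marked sequence is \emph{good} in the following cases.
\begin{itemize}
\item A slope is good if the flag of the outgoing step is a successor of the incoming step.
\item A valley is good if its two flags are different and the mark of each lies in the pair of the other.
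\item A peak is good if its two steps have the form $E_{ij|k},E_{kj|i}$ or the form $E_{ij|i},E_{ik|i}$.
\end{itemize}
Every other junction is a \emph{defect}. A sequence without defects is called \emph{good}.

\begin{lemma}\label{lem-defects}
Apply a rule to a valley $L^{-1}R$ of a marked sequence.
\begin{enumerate}
\item[(a)] In rule (2), if three good junctions are merged into one, then the merged junction is good.
\end{enumerate}
In rules (3)--(6), with indices as in Table~\ref{table-marks}:
\begin{enumerate}
\item[(b)] All junctions inside $R'(L')^{-1}$ are good.
\item[(c)] If the mark of $L$ is not $j$, then a good junction at the target of $L$ stays good. If the mark of $R$ is not $k$, then a good junction at the target of $R$ stays good.
\item[(d)] It is impossible that $L$ has mark $j$ and $R$ has mark $k$.
\end{enumerate}
Consequently, the number of defects never increases.
\end{lemma}

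\begin{proof}
(a) Since the valley is good, its steps are $E_{ij|j}$ and $E_{ij|i}$. The step $E_{ij|j}$ occurs in no good peak, so its other neighbor is an outgoing step with flag $(ik|j)$. The other neighbor of $E_{ij|i}$ is either an outgoing step with flag $(ij|i)$ or $(ij|k)$, or the incoming step $E_{ik|i}$. In the first case we get a good valley, and in the second a good slope.

(b) The slopes inside $L'$ are good because $(jk|i)$ is the successor of $E_{ji|i}$, and similarly for $R'$. The peaks in rules (3), (4), (5) and (6a) are good by Table~\ref{table-marks}. In rule (6b), the last step $E_{kj|i}$ of $L'$ becomes $E_{ik|j}$ in the numbering along $LR'$, and this forms a good peak with $E_{jk|i}$.

(c) By symmetry it is enough to treat $L$. The possibilities for $L$ and its other neighbor are:
\[
\begin{array}{c|c|c|c}
L & \text{first flag of }R' & \text{outgoing neighbor} & \text{incoming neighbor}\\ \hline
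E_{ij|k} & (ik|i) & (ij|k),\ (ik|k) & E_{kj|i}\\
E_{ij|i} & (ik|i) & (ij|i),\ (ij|k) & E_{ik|i}\\
E_{ji|k} & (ik|j) & (ij|k),\ (jk|k) & E_{ki|j}\\
E_{ji|i} & (ik|j) & (jk|i) & \text{none}
\end{array}
\]
In each row, the flag in the second column forms a good valley with each flag in the third column, and it is a successor of the step in the fourth column.

(d) Otherwise \eqref{eq-height} would give both $h(v_j)<h(v_k)$ and $h(v_k)<h(v_j)$.

For rule (2), the last statement follows from (a); if the valley is next to an end of the sequence, junctions only disappear. For the other rules, the valley is good exactly when the mark of $L$ is not $j$ and the mark of $R$ is not $k$. In that case no defect is created, by (b) and (c). If the valley is a defect, then it disappears, and by (b), (c) and (d) at most one defect is created.
\end{proof}

\subsection{Good sequences}

For a word $S$, let $W(S)$ be the set of walls of its steps.

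\begin{lemma}\label{lem-cross}
Let $S$ be a good word starting at $\sigma=\langle v_1,v_2,v_3\rangle$, with first flag $(ij|i)$ or $(ij|k)$. Let $R$ be a step from $\sigma$ with pair $\{i,k\}$. Then $S^{-1}R$ is finite. Moreover, every coordinate $g$ of every cone in a descendant of $S^{-1}R$ satisfies
\[ |g(v_j)|\leq \max_{f\in W(S)}|f(v_j)|. \]
\end{lemma}

\begin{proof}
The conclusion does not involve marks, so we may give $R$ the mark $j$. Then $S^{-1}R$ is good, and so are all its descendants.

Say that a step with flag $(ik|m)$ \emph{fits} a vector $w$ if, in the coordinates of its source, one of $\pm w$ satisfies
\[ x_i\geq 0,\quad x_k\geq 0,\quad x_j\leq 0,\qquad x_t\leq -x_j \ \text{ for all } t\in\{i,k\}\setminus\{m\}. \]
The step $R$ fits every vector in the set
\[ C=\{0\leq x_i\leq -x_j,\ \ 0\leq x_k\leq -x_j\}, \]
written in the coordinates of $\sigma$. Fix $w\in C$, and let $N(w)$ be the maximum of $|g(w)|$ over the coordinates $g$ of the cones in $S^{-1}R$. We claim that, in every descendant, all steps pointing to the right fit $w$, and all coordinates $g$ of all cones satisfy $|g(w)|\leq N(w)$.

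Rule (2) creates no new steps or cones. Suppose that one of the rules (3)--(6) is applied at a valley of a descendant. For the rest of this paragraph, use the notation of Table~\ref{table-marks} at that valley. The valley is good, so the mark of $R$ is not $k$. Since $R$ fits $w$, the coordinates of $w$ at the valley are, up to a common sign,
\[ (x_i,x_j,x_k)=(p,-q,r),\qquad p\geq0,\quad q\geq r\geq 0. \]
If $L=E_{ji}$, the coordinates at its target are $(p,-p-q,r)$, and the step $R'$, with flag $(ik|j)$, fits $w$. If $L=E_{ij}$, they are $(p+q,-q,r)$, and the first step of $R'$, with flag $(ik|i)$, fits $w$. If $R'$ has a second step, that step has flag $(jk|i)$ and starts at a cone where the coordinates are $(p+q,-q,r-p-q)$. It fits $w$ because $q$ and $p+q-r$ lie between $0$ and $p+q$. Finally, each coordinate of a new cone is either a coordinate of one of the three cones in $L^{-1}R$, or equals $\pm(x_i-x_j-x_k)$. The latter has absolute value $p+q-r\leq p+q$ at $w$. Here $p+q\leq N(w)$, because $p+q$ is the absolute value of the wall of $L$ at $w$. This proves the claim.

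Coordinates are integral linear forms, and $C$ contains three linearly independent vectors. By the claim, only finitely many cones occur in the descendants. Hence $S^{-1}R$ is finite by Lemma~\ref{lem-order}(c).

For the inequality, take $w=-v_j\in C$. The coordinates of $\sigma$ and of the target of $R$ have absolute value at most $1$ at $w$, and the first wall of $S$ has absolute value $1$. All other coordinates in $S^{-1}R$ are walls of $S$. Thus $N(w)=\max_{f\in W(S)}|f(v_j)|$.
\end{proof}

\begin{corollary}\label{cor-good}
Every good sequence is finite.
\end{corollary}

\begin{proof}
A shortest infinite good sequence would end with a step $R$ pointing to the right. Lemmas~\ref{lem-order}(b) and \ref{lem-defects} would then give an infinite good sequence $S^{-1}R$. If $R$ and the first step of $S$ have the same pair, at most one replacement is possible. Otherwise Lemma~\ref{lem-cross} applies. In both cases $S^{-1}R$ is finite, a contradiction.
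\end{proof}

The first flag of a good word restricts all of its walls. For a linear form $f$ and a cone $\langle v_1,v_2,v_3\rangle$, write $f_t=f(v_t)$.

\begin{lemma}\label{lem-signs}
Let $S$ be a good word with first flag $(ij|m)$, and let $f\in W(S)$. After replacing $f$ with $-f$ if necessary, its values at the first cone of $S$ satisfy $f_i\geq 0\geq f_j$ and
\[
\begin{cases}
 f_j\leq f_k\leq f_i & \text{if } m=k,\\
 f_k\geq f_i+f_j & \text{if } m=i,\\
 f_k\leq f_i+f_j & \text{if } m=j.
\end{cases}
\]
\end{lemma}

\begin{proof}
The statement is unchanged if we exchange $i$ with $j$ and $f$ with $-f$. So we may assume that the first step is $E_{ij|m}$. Its wall has $(f_i,f_j,f_k)=(1,-1,0)$, which satisfies all the inequalities.

Let $f$ be the wall of a later step. Denote its values on the generators $i,j,k$ of the target of the first step by $a,b,c$, so that
\[ (f_i,f_j,f_k)=(a,\,b-a,\,c). \]
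By induction on the length of $S$, we may assume that $a,b,c$ satisfy the inequalities belonging to the second flag of $S$:
\[
\begin{array}{c|c|l}
m & \text{second flag} & \text{known inequalities}\\ \hline
k \text{ or } i & (ij|k) & a\geq0\geq b,\quad b\leq c\leq a\\
k & (ik|k) & a\geq0\geq c,\quad b\leq a+c\\
i & (ij|i) & a\geq0\geq b,\quad c\geq a+b\\
j & (ik|j) & a\geq0\geq c,\quad c\leq b\leq a
\end{array}
\]
Every row gives $a\geq 0\geq b-a$. The rows also give $b-a\leq c\leq a$ when $m=k$, $c\geq b$ when $m=i$, and $c\leq b$ when $m=j$. These are the required inequalities.
\end{proof}

\subsection{The leftmost defect}

Assume, for a contradiction, that infinite sequences exist. Let $D$ be the least number of defects in an infinite marked sequence. By Corollary~\ref{cor-good}, $D\geq 1$.

Call a pair $(S,T)$ of nonempty words \emph{critical} if $S^{-1}T$ is infinite, $S$ is good, $T$ has $D-1$ defects, and the valley is a defect. Critical pairs arise in the following way.

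\begin{quote}
$(\diamond)$ Suppose $YZ$ is infinite, $Y$ is good, and $Z$ has at most $D-1$ defects. Then $Z$ has exactly $D-1$ defects, and Lemma~\ref{lem-order}(b) produces a critical pair.
\end{quote}

\noindent Indeed, $Y$ and $Z$ are finite by the choice of $D$, so that lemma applies. By Lemma~\ref{lem-defects}, the resulting $S$ is good and $T$ has at most as many defects as $Z$. On the other hand, $S^{-1}T$ has at least $D$ defects.

Cutting an infinite sequence with $D$ defects at its leftmost defect, we see that a critical pair exists. By Lemma~\ref{lem-defects}(d), the valley of a critical pair has one of the six types in Table~\ref{table-types}. The table also defines a weight $\psi(f)$ for each linear form $f$, in terms of its values on the generators of the valley cone. We set
\[ \psi(S,T)=\max_{f\in W(S)}\psi(f). \]
This is a nonnegative integer.

\begin{table}[ht]
\[
\begin{array}{c|c|c|c}
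\text{type} & \text{first flag of }S & \text{first flag of }T & \psi(f)\\ \hline
\mathrm{I} & (ij|j) & (ik|i)\text{ or }(ik|j) & |f_i-f_k|\\
\mathrm{II} & (ij|i)\text{ or }(ij|k) & (ik|k) & |f_j|\\
\mathrm{III} & (ij|i) & (ij|k) & |f_j|\\
\mathrm{IV} & (ij|k) & (ij|i) & |f_j|\\
\mathrm{V} & (ij|k) & (ij|k) & |f_i-f_j|\\
\mathrm{VI} & (ij|i) & (ij|i) & \max\{|f_j|,|f_k-f_j|\}
\end{array}
\]
\caption{Types of critical pairs.}
\label{table-types}
\end{table}

From a critical pair $(S,T)$ we now construct a \emph{next} critical pair $(S_1,T_1)$. Write $S=LS_0$ and $T=RT_0$. The sequence $S^{-1}T$ has only one valley, so some replacement of $L^{-1}R$ leaves it infinite. Make this replacement and apply $(\diamond)$ as follows.
\begin{itemize}
\item In type I, take $Y=S_0^{-1}$ and $Z=R'(L')^{-1}T_0$. By Lemma~\ref{lem-defects}(b) and (c), $Z$ has at most $D-1$ defects. We get $S_1=S_0$, and $T_1$ begins with $R'$.
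\item In type II, take $Y=S_0^{-1}R'(L')^{-1}$ and $Z=T_0$. By the same lemma, $Y$ is good. We get $T_1=T_0$. The word $S_1$ begins with $L'$, and $S_1^{-1}$ is part of a descendant of $S^{-1}R$.
\item In types III--VI, the rule used is (2). Take $Y=S_0^{-1}$ and $Z=T_0$. We get $(S_1,T_1)=(S_0,T_0)$.
\end{itemize}
Outside type II, the first flag of $S_1=S_0$ is a successor of $L$, because $S$ is good. Outside type I, the first flag of $T_1=T_0$ is a successor of $R$, because $T$ and $T_0$ both have $D-1$ defects.

\begin{lemma}\label{lem-psi}
We have $\psi(S_1,T_1)\leq\psi(S,T)$. The inequality is strict if $(S,T)$ has type I and $(S_1,T_1)$ does not.
\end{lemma}

\begin{proof}
Consider type II first. If $R=E_{ki|k}$, then $S_1$ has first flag $(ij|k)$, and $T_1$ has first flag $(ik|k)$ or $(ik|j)$. The second choice would make the valley good, so the new pair has type II. If $R=E_{ik|k}$, the new flags are $(ij|i)$ and $(ij|k)$, and the new pair has type III. The step $R$ does not change $v_j$. Hence in both cases the old and the new weight are given by $|f(v_j)|$, and the inequality follows from Lemma~\ref{lem-cross}.

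In the other types $W(S_1)\subset W(S)$, so it suffices to compare the old and the new weight of each $f\in W(S_1)$. Let $a,b,c$ be the values of $f$ on the generators $i,j,k$ of the new valley cone, which is the target of $L$. The values at the old valley cone are
\[ (a,\,b-a,\,c)\ \text{ if } L=E_{ij},\qquad (a-b,\,b,\,c)\ \text{ if } L=E_{ji}. \]
Table~\ref{table-cases} lists all choices of the new flags for which the new valley is a defect. In type V we may assume $L=E_{ij}$, by symmetry.

\begin{table}[ht]
{\small
\[
\begin{array}{c|c|c|c|c|c|c}
\text{type} & L & \text{old weight} & S_1 & T_1 & \text{new type} & \text{new weight}\\ \hline
\mathrm{I} & E_{ji} & |a-b-c| & (ij|j) & (ik|j) & \mathrm{I} & |a-c|\\
\mathrm{I} & E_{ij} & |a-c| & (ik|j) & (ik|i) & \mathrm{IV} & |c|\\ \hline
\mathrm{III} & E_{ij} & |a-b| & (ij|i) & (ij|k) & \mathrm{III} & |b|\\
 & & & (ij|k) & (ij|k) & \mathrm{V} & |a-b|\\
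 & & & (ij|m) & (ik|k) & \mathrm{II} & |b|\\
\mathrm{III} & E_{ji} & |b| & (jk|i) & (jk|k) & \mathrm{IV} & |b|\\ \hline
\mathrm{IV} & E_{ij} & |a-b| & (ij|k) & (ij|i) & \mathrm{IV} & |b|\\
 & & & (ij|k) & (ij|k) & \mathrm{V} & |a-b|\\
 & & & (ik|k) & (ij|m) & \mathrm{I} & |a-b|\\
\mathrm{IV} & E_{ji} & |b| & (jk|k) & (jk|i) & \mathrm{III} & |b|\\ \hline
\mathrm{V} & E_{ij} & |2a-b| & (ij|k) & (ij|k) & \mathrm{V} & |a-b|\\
 & & & (ij|k) & (ik|k) & \mathrm{II} & |b|\\
 & & & (ik|k) & (ij|k) & \mathrm{I} & |a-b|\\
 & & & (ik|k) & (ik|k) & \mathrm{VI} & |a|\vee|a-b|\\ \hline
\mathrm{VI} & E_{ij} & |a-b|\vee|a-b+c| & (ij|i) & (ij|i) & \mathrm{VI} & |b|\vee|c-b|\\
 & & & (ij|i) & (ij|k) & \mathrm{III} & |b|\\
 & & & (ij|k) & (ij|i) & \mathrm{IV} & |b|\\
 & & & (ij|k) & (ij|k) & \mathrm{V} & |a-b|\\
\mathrm{VI} & E_{ji} & |b|\vee|c-b| & (jk|i) & (jk|i) & \mathrm{V} & |c-b|
\end{array}
\]}
\caption{The first flags of the next critical pair, and the change of weight. Here $m$ stands for $i$ or $k$, and $\vee$ denotes the maximum.}
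\label{table-cases}
\end{table}

When the first pair of $S_1$ is $\{j,k\}$, the comparison is immediate. In the other rows, apply Lemma~\ref{lem-signs} to $S_1$. For a suitable sign of $f$ it gives $a\geq0$ and, according to the first flag of $S_1$:
\[
\begin{array}{ll@{\qquad\qquad}ll}
(ij|k): & b\leq 0; & (ik|k): & b\leq a;\\
(ij|i): & b\leq 0,\ c\geq b; & (ik|j): & b\leq a,\ c\leq 0.\\
(ij|j): & b\leq 0,\ c\leq a; & &
\end{array}
\]
With these inequalities, the new weight is at most the old weight in every row.

Only the second row leads from type I to another type. In that row the old weight is $a+|c|$ and the new weight is $|c|$. If $a=0$, the values $(0,b,c)$ of $f$ at the old valley cone are all nonpositive. This is impossible, because a wall of $S$ takes both signs on that cone. Hence $a>0$, and the weight of every $f\in W(S_1)$ drops.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
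If some local sequence is infinite, the construction above gives an infinite list of critical pairs. Passing from a pair of type I to the next pair shortens $S$. So every run of consecutive pairs of type I comes to an end, and by Lemma~\ref{lem-psi} the integer $\psi$ drops when it does. Since $\psi$ is nonnegative and never increases, only finitely many pairs in the list have type I. After the last of them, each passage to the next pair shortens $T$. This cannot go on forever.

Hence every local sequence is finite. By Proposition~\ref{prop-local-global}, so is every global sequence. Factorization along a valuation is the run of the local algorithm in which all cones contain a given ray, so it is finite as well.
\end{proof}

\section{An infinite loop in dimension six}

In this section $n\geq 6$, and only the indices $1,\ldots,6$ are used. For a word $U$, let $\overline U$ be the word with the same source obtained by replacing each index $i$ with $7-i$.

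Suppose $U=LU_0$, where $L$ and $\overline L$ have disjoint pairs. Rule (0) gives
\[ U^{-1}\overline U\go U_0^{-1}\,\overline L\ L^{-1}\,\overline{U_0}. \]
Suppose also that $U_0^{-1}\overline L\go VU_1^{-1}$ for some words $V$ and $U_1$. The mirror images of these replacements can be made in the right half, so
\[ U^{-1}\overline U\go V\,\bigl(U_1^{-1}\overline{U_1}\bigr)\,\overline V^{\,-1}. \]
In this situation we write $U\leadsto U_1$.

\begin{proposition}\label{prop-six}
Let $U=E_{21}E_{32}E_{53}E_{45}F$, where $F$ is $E_{14}$ or $E_{41}$. Then $U^{-1}\overline U$ is infinite.
\end{proposition}

\begin{proof}
First we move $\overline{E_{21}}=E_{56}$ through $E_{32}E_{53}E_{45}F$. It passes $E_{32}$ by rule (0). At the valley $E_{53}^{-1}E_{56}$ we use rule (6b), which gives $L'=E_{35}E_{63}$ and $R'=E_{65}E_{36}$. Both steps of $R'$ pass $E_{45}$ and $F$ without change, by rules (3) and (0). The renumbering in rule (6b) sends $5,3,6$ to $6,5,3$, so $E_{45}$ is now written $E_{46}$. Thus
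\[ U\leadsto U_1=E_{32}E_{35}E_{63}E_{46}F. \]

Next we move $\overline{E_{32}}=E_{45}$ through $E_{35}E_{63}E_{46}F$. It passes the first three steps without change, by rules (3), (0) and (6a). If $F=E_{14}$, rule (4) turns $F$ into $E_{14}E_{15}$. If $F=E_{41}$, rule (6b) turns $F$ into $E_{14}E_{51}$. Thus
\[ U_1\leadsto U_2=E_{35}E_{63}E_{46}E_{14}F',\qquad F'\in\{E_{15},E_{51}\}. \]

Now rename the indices $1,2,3,4,5,6$ as $4,6,2,5,1,3$. This permutation commutes with $i\mapsto 7-i$. It turns $U_2$ into $E_{21}E_{32}E_{53}E_{45}F''$, where $F''$ is $E_{41}$ or $E_{14}$. We are back in the initial situation, so the process can be repeated forever.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-six}]
Take the fan of faces of a single cone. The words $U$ and $\overline U$ each determine five successive star subdivisions of this fan. The resulting global sequence has $U^{-1}\overline U$ as a local subsequence, so it is infinite by Propositions~\ref{prop-local-global} and \ref{prop-six}. A global valley has only one replacement. By Lemma~\ref{lem-order}(a), the sequence therefore stays infinite in whatever order the valleys are replaced.
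\end{proof}

\section{Further directions}

\subsection{Dimensions four and five}

We do not know whether algorithm $A$ is finite for $n=4$ or $n=5$. The count of defects uses the fact that any two pairs in $\{1,2,3\}$ meet, while the loop in Proposition~\ref{prop-six} uses all six indices. Theorem~\ref{thm-six} concerns only this algorithm and does not contradict Conjecture~\ref{conj-oda}.

\subsection{Length of the factorization}

Lemma~\ref{lem-cross} bounds the cones that appear when one step crosses a good word. For a general sequence our argument is by contradiction, and it gives no explicit bound. It would be interesting to know how the length of the strong factorization grows with the length of the initial sequence and with its number of defects.

\end{document}
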